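\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\p{\partial}
\def\Om{\Omega}
\def\R{{\mathbb R}}
\def\qd{q^\dag}
\def\ud{u^\dag}
\def\qda{q^\delta_\beta}

\title{A Short Proof of the Convergence Rates of Tikhonov Regularization\\
for Elliptic and Parabolic Inverse Radiativity Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the convergence rates obtained by Chen, Jiang and Zou
for the recovery of a radiativity from interior data by Tikhonov regularization.
Lipschitz stability in $H^{-1}$ is first derived from H\"older's inequality and
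an integer-order Sobolev embedding. The variational source condition and the
rates then follow in a few lines. In the parabolic problem we divide by a time
average of the exact state, after which the elliptic argument applies. The proof
also reaches the endpoint exponent, improves the rates for $L^2$ data, and
removes an additional assumption in three dimensions.
\end{abstract}

\section{Introduction}\label{sec:intro}

The rate at which a conducting body loses heat by radiation usually has to be
inferred from measurements of its temperature. At equilibrium the temperature
solves the elliptic system
\begin{equation}\label{ell}
\left\{\begin{aligned}
-\nabla\cdot(a\nabla u)+qu&=f &&\text{in }\Om,\\
u&=g &&\text{on }\p\Om,
\end{aligned}\right.
\end{equation}
and its evolution in time is governed by the parabolic system
\begin{equation}\label{par}
\left\{\begin{aligned}
\p_tu-\nabla\cdot(a\nabla u)+qu&=f &&\text{in }\Om\times(0,T],\\
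u(\cdot,0)&=u_0 &&\text{in }\Om,\\
u&=g &&\text{on }\p\Om\times(0,T].
\end{aligned}\right.
\end{equation}
Here $\Om\subset\R^d$, $d=2,3$, is a bounded connected open set of class $C^2$.
The conductivity $a=a(x)$ and the functions $f$, $g$, $u_0$ are known. The
radiativity $q=q(x)$ is sought in
\[
K=\{q\in L^2(\Om):\ \underline q\le q\le\bar q\ \text{ a.e. in }\Om\},
\]
where $0<\underline q\le\bar q$ are constants. We write $u(q)$ for the solution
of either system, $\qd\in K$ for the true radiativity, $\ud=u(\qd)$ for the exact
state, and $q^*\in K$ for an initial guess. Two problems are considered.

\medskip\noindent
{\bf Elliptic Inverse Radiativity Problem.} Determine $\qd$ in \eqref{ell} from a
measurement of $\nabla\ud$, or of $\ud$, in $\Om$ with error at most $\delta$.

\medskip\noindent
{\bf Parabolic Inverse Radiativity Problem.} Determine $\qd$ in \eqref{par} from
such a measurement in $\Om\times I$, where $I\subset(0,T)$ is an open interval.

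\medskip
The classical analysis of Tikhonov regularization for such problems \cite{EKN89}
rests on a source condition for the linearized forward map, together with a
smallness requirement. Smallness was dispensed with in \cite{EZ00} for a parabolic
conductivity problem and in \cite{HQ10} for elliptic problems. Variational source
conditions (VSCs), introduced in \cite{HKPS07}, avoid the linearization and give
rates by a standard argument; see \cite{HM12}.

Chen, Jiang and Zou \cite{CJZ} verified VSCs for both problems above, assuming
that $|\ud|$ has a positive lower bound and that $\qd-q^*\in H_0^\kappa(\Om)$ with
$\kappa>0$, $\kappa\ne1/2$. Their main result is that the regularized solutions
converge in $L^2(\Om)$ at the rate $O(\delta^{\alpha/2})$, where for gradient data
\begin{equation}\label{old}
\alpha=1\ \text{ if }\kappa>1,\qquad
\alpha<\frac{2\kappa}{1+\kappa}\ \text{ is arbitrarily close to this bound if }
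\kappa\le1.
\end{equation}
For $L^2$ data they obtain half of these exponents. Their proof first establishes
stability in $H^{-1-\epsilon}(\Om)$ by product estimates in fractional Sobolev
spaces, separately for $d=2$ and $d=3$. It then splits $\qd-q^*$ by spectral
projections of the Laplacian and optimizes the cut-off. The parabolic problem
requires space-time estimates for $1/\ud$ and, when $d=3$, the further assumption
$\p_t\ud\in L^2(I;L^3(\Om))$.

Several related works should be mentioned. Egger and Hofmann \cite{EH18} and
Werner and Hofmann \cite{WH20} pass from stability to rates by interpolation and
Young's inequality, and we use their idea in Lemma~\ref{lem:interp}. In those
papers the stability estimate is a hypothesis. Jin, Lu, Quan and Zhou \cite{JLQZ}
give short variational proofs of stability for coefficients in a bounded subset
of $H^1(\Om)$, a bound which an $L^2$ penalty does not provide. Estimates in weak
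norms for the elliptic problem also appear in \cite{HP08}, \cite[Section~2.2]{HM19}
and \cite[Section~5.4]{CHY21}, and we claim no priority for the elliptic stability
estimates as such. Dividing a test function by $\ud$ is taken from \cite{CJZ}, and
the quotient $(\qd-q^*)/\ud$ already occurs in \cite{EKN89,HQ10}. Time averages
have been used before as observations, for example in \cite{BC11}.

The proof given here is shorter for three reasons. First, division by $\ud$ is
bounded on $H_0^1(\Om)$ simply by H\"older's inequality. This gives stability in
$H^{-1}(\Om)$ itself, with no fractional product estimates, no $\epsilon$ and no
distinction between dimensions. Second, in the parabolic problem we average in
time \emph{before} dividing. The divisor is then a single function in $H^2(\Om)$,
so no time derivative of $1/\ud$ occurs and no further assumption is needed.
Third, $L^2$ data cost only one more integration by parts, in place of the
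Gagliardo--Nirenberg inequality and uniform $H^2$ bounds for $u(q)$. All the
exponents \eqref{old} and their halves are recovered. In fact we reach
\[
\alpha=\min\Big\{1,\frac{2\kappa}{1+\kappa}\Big\}\ \text{ for gradient data},
\qquad
\alpha=\min\Big\{1,\frac{2\kappa}{2+\kappa}\Big\}\ \text{ for $L^2$ data},
\]
with an arbitrarily small loss when $\kappa=1/2$ and, for $L^2$ data, when
$\kappa=3/2$.

Section~\ref{sec:pre} contains notation and three lemmas.
Sections~\ref{sec:ell} and~\ref{sec:par} prove stability, the VSC and the rates for
the elliptic and the parabolic problem, respectively. Section~\ref{sec:end} closes
with some remarks. No result of \cite{CJZ} is used.

\section{Preliminaries}\label{sec:pre}

All functions are real valued. We denote by $(\cdot,\cdot)$ the inner product of
$L^2(\Om)$, by $\|\cdot\|_s$ the norm of $H^s(\Om)$, $s\ge0$, and by $H_0^s(\Om)$
the closure of $C_c^\infty(\Om)$ in this norm. For $m=1,2$ and $\eta\in L^2(\Om)$,
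the norm in $H^{-m}(\Om)$ is
\[
\|\eta\|_{-m}=\sup\{(\eta,\psi):\ \psi\in C_c^\infty(\Om),\ \|\psi\|_m\le1\}.
\]
Constants $C$ may depend on the fixed data of the problem, including $\qd$, $q^*$
and $\alpha$. They never depend on $q\in K$, on the noise or on a test function.

We begin with the classical solvability of the forward problems; see
\cite[Theorem~8.12]{GT} and \cite[Chapter~IV, Theorem~9.1]{LSU}. Its assumptions on
the data are in force throughout the paper.

\begin{lemma}\label{lem:well}
Let $a\in W^{1,\infty}(\Om)$ have a positive lower bound, and let $q\in K$.
\begin{enumerate}
\item[\rm(a)] If $f\in L^2(\Om)$ and $g\in H^{3/2}(\p\Om)$, then \eqref{ell} has a
unique solution in $H^2(\Om)$.
\item[\rm(b)] If $f\in L^2(\Om\times(0,T))$,
$g\in L^2(0,T;H^{3/2}(\p\Om))\cap H^{3/4}(0,T;L^2(\p\Om))$, and $u_0\in H^1(\Om)$
agrees with $g(\cdot,0)$ on $\p\Om$, then \eqref{par} has a unique solution in
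$L^2(0,T;H^2(\Om))\cap H^1(0,T;L^2(\Om))$.
\end{enumerate}
\end{lemma}

The next lemma will be applied to the exact state or to its time average. The case
$m=2$ is needed only for $L^2$ data.

\begin{lemma}\label{lem:div}
Let $U\in H^2(\Om)$ satisfy $|U|\ge c_0>0$. Then for every $\psi\in C_c^\infty(\Om)$
we have $\psi/U\in H_0^2(\Om)$ and
\[
\|\psi/U\|_m\le C\|\psi\|_m,\qquad m=1,2.
\]
\end{lemma}

\begin{proof}
Since $d\le3$, we have $H^1(\Om)\subset L^4(\Om)$ and
$H^2(\Om)\subset L^\infty(\Om)$. In particular $\nabla U\in L^4$. The function
$v=1/U$ is bounded, and by the chain rule
\[
\nabla v=-v^2\nabla U\in L^4,\qquad
\nabla^2v=2v^3\,\nabla U\otimes\nabla U-v^2\nabla^2U\in L^2 .
\]
Thus $v\psi$ is an $H^2$ function with compact support,
$\|v\psi\|_0\le\|\psi\|_0/c_0$, and H\"older's inequality gives
\begin{align*}
\|\nabla(v\psi)\|_0&\le\|v\|_{L^\infty}\|\nabla\psi\|_0
+\|\nabla v\|_{L^4}\|\psi\|_{L^4}\le C\|\psi\|_1,\\
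\|\nabla^2(v\psi)\|_0&\le\|v\|_{L^\infty}\|\nabla^2\psi\|_0
+2\|\nabla v\|_{L^4}\|\nabla\psi\|_{L^4}
+\|\nabla^2v\|_0\|\psi\|_{L^\infty}\le C\|\psi\|_2 .\qedhere
\end{align*}
\end{proof}

Fractional smoothness enters only through the following standard fact about
bounded Lipschitz domains. If $0<\theta\le1$, and either $\kappa>m\theta$ or
$\kappa=m\theta\notin\{1/2,3/2\}$, then every $h\in H_0^\kappa(\Om)$ satisfies
\begin{equation}\label{split}
\inf_{\psi\in H_0^m(\Om)}\big(\|h-\psi\|_0+\tau\|\psi\|_m\big)\le C\tau^\theta
\qquad\forall\,\tau>0 .
\end{equation}
For $\theta=1$ one takes $\psi=h$. For $\theta<1$, the inequality holds for every
element of the real interpolation space $(L^2(\Om),H_0^m(\Om))_{\theta,2}$. This
space is $\widetilde H^{m\theta}(\Om)$, the closure of $C_c^\infty(\Om)$ in
$H^{m\theta}(\R^d)$ \cite[Corollary~4.10]{CHM15}. It contains $H_0^\kappa(\Om)$
because $\widetilde H^s(\Om)=H_0^s(\Om)$ unless $s$ is a half-integer
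\cite[Theorem~3.33]{McLean}, and both scales decrease with $s$.

For $\kappa>0$ and $m\in\{1,2\}$, we call an exponent $\alpha$
\emph{$(\kappa,m)$-admissible} if
\begin{equation}\label{adm}
0<\alpha\le1\quad\text{and}\quad\alpha\le\frac{2\kappa}{m+\kappa},
\end{equation}
the last inequality being strict when $\kappa\in\{1/2,3/2\}$.

\begin{lemma}\label{lem:interp}
If $h\in H_0^\kappa(\Om)$ and $\alpha$ is $(\kappa,m)$-admissible, then
\[
(h,\eta)\le\frac14\|\eta\|_0^2+C\|\eta\|_{-m}^\alpha\qquad\forall\,\eta\in L^2(\Om).
\]
\end{lemma}

\begin{proof}
Put $\theta=\alpha/(2-\alpha)$. Condition \eqref{adm} says that $0<\theta\le1$ and
$m\theta\le\kappa$, so \eqref{split} applies. For $\eta\ne0$ and
$\psi\in H_0^m(\Om)$ we have
$(h,\eta)\le\|\eta\|_0\|h-\psi\|_0+\|\eta\|_{-m}\|\psi\|_m$. Hence \eqref{split}
with $\tau=\|\eta\|_{-m}/\|\eta\|_0$ and Young's inequality yield
\[
(h,\eta)\le C\|\eta\|_0^{1-\theta}\|\eta\|_{-m}^\theta
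\le\frac14\|\eta\|_0^2+C\|\eta\|_{-m}^{2\theta/(1+\theta)},
\]
and $2\theta/(1+\theta)=\alpha$.
\end{proof}

\section{Convergence rates for the elliptic inverse radiativity problem}
\label{sec:ell}

In this section $u(q)$ is the solution of \eqref{ell}.

\subsection{Measurements of the gradient}

Let the data satisfy $\|\nabla\ud-\nabla z^\delta\|_0\le\delta$. For $\beta>0$, let
$\qda$ be any minimizer over $K$ of
\begin{equation}\label{tik}
J(q)=\frac12\|\nabla u(q)-\nabla z^\delta\|_0^2+\frac\beta2\|q-q^*\|_0^2 .
\end{equation}
Minimizers exist (see \cite[Theorem~3.1]{HQ10}), but here and in all later cases we
use only that $\qda\in K$ and $J(\qda)\le J(\qd)$. The first step is the stability
estimate.

\begin{theorem}\label{thm:stab}
If $|\ud|\ge c_0>0$ in $\Om$, then
\begin{equation}\label{stab}
\|q-\qd\|_{-1}\le C\|\nabla u(q)-\nabla\ud\|_0\qquad\forall\,q\in K.
\end{equation}
\end{theorem}

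\begin{proof}
The difference $w=u(q)-\ud$ lies in $H_0^1(\Om)$ and solves
\[
-\nabla\cdot(a\nabla w)+qw=(\qd-q)\ud .
\]
Given $\psi\in C_c^\infty(\Om)$, test this equation with $\varphi=\psi/\ud$ to get
\begin{equation}\label{id}
(\qd-q,\psi)=(a\nabla w,\nabla\varphi)+(qw,\varphi).
\end{equation}
The right-hand side is at most $C\|w\|_1\|\varphi\|_1$. By Poincar\'e's inequality
and Lemma~\ref{lem:div}, this is at most $C\|\nabla w\|_0\|\psi\|_1$.
\end{proof}

The variational source condition follows at once.

\begin{theorem}\label{thm:vsc}
Let $|\ud|\ge c_0>0$ in $\Om$ and $\qd-q^*\in H_0^\kappa(\Om)$, and let $\alpha$ be
$(\kappa,1)$-admissible. Then, with $r(q)=\|\nabla u(q)-\nabla\ud\|_0$,
\begin{equation}\label{vsc}
\frac14\|q-\qd\|_0^2\le\frac12\|q-q^*\|_0^2-\frac12\|\qd-q^*\|_0^2+C\,r(q)^\alpha
\qquad\forall\,q\in K .
\end{equation}
\end{theorem}

\begin{proof}
Put $h=\qd-q^*$ and $\eta=\qd-q$. By Lemma~\ref{lem:interp} and \eqref{stab},
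\[
\frac12\|q-q^*\|_0^2-\frac12\|h\|_0^2=\frac12\|\eta\|_0^2-(h,\eta)
\ge\frac14\|\eta\|_0^2-C\,r(q)^\alpha .\qedhere
\]
\end{proof}

We now obtain the main result.

\begin{theorem}\label{thm:rate}
Under the assumptions of Theorem~\ref{thm:vsc}, the choice
$\beta=\delta^{2-\alpha}$ gives
\begin{equation}\label{rates}
r(\qda)\le C\delta,\qquad\|\qda-\qd\|_0\le C\delta^{\alpha/2}
\qquad\forall\,\delta>0 .
\end{equation}
\end{theorem}

\begin{proof}
Write $r=r(\qda)$, and let $\rho=\|\nabla u(\qda)-\nabla z^\delta\|_0$ be the misfit.
The triangle inequality gives $r^2\le2\rho^2+2\delta^2$, while
$J(\qda)\le J(\qd)$ and \eqref{vsc} give
\[
\frac12\rho^2+\frac\beta4\|\qda-\qd\|_0^2\le\frac12\delta^2+C\beta r^\alpha .
\]
Combining the two inequalities and dividing by $\delta^2$, we find
\[
(r/\delta)^2+\delta^{-\alpha}\|\qda-\qd\|_0^2\le4+C(r/\delta)^\alpha .
\]
Since $\alpha<2$, the ratio $r/\delta$ is bounded. Therefore the right-hand side is
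bounded, which proves both estimates.
\end{proof}

\begin{corollary}\label{cor:lp}
In the setting of Theorem~\ref{thm:rate},
$\|\qda-\qd\|_{L^p(\Om)}\le C\delta^{\alpha/p}$ for $2\le p<\infty$.
\end{corollary}

\begin{proof}
Integrate $|\qda-\qd|^p\le\bar q^{\,p-2}|\qda-\qd|^2$ and use \eqref{rates}.
\end{proof}

\begin{remark}\label{rem:general}
Every exponent in \eqref{old} is $(\kappa,1)$-admissible, so these results contain
Theorems~3.3 and~3.4 and Corollary~3.1 of \cite{CJZ}. Note also that the proofs of
Theorems~\ref{thm:vsc} and~\ref{thm:rate} and of Corollary~\ref{cor:lp} use the
differential equation only through \eqref{stab}. Whichever norm measures the noise,
the misfit and $r(q)$, they apply unchanged to every $(\kappa,m)$-admissible
$\alpha$, provided that
\begin{equation}\label{general}
\|q-\qd\|_{-m}\le C\,r(q)\qquad\forall\,q\in K .
\end{equation}
In the remaining three cases we therefore only have to prove \eqref{general}.
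\end{remark}

\subsection{Measurements in $L^2$}

Now let $\|\ud-z^\delta\|_0\le\delta$, and replace the first term of \eqref{tik} by
$\frac12\|u(q)-z^\delta\|_0^2$.

\begin{theorem}\label{thm:l2}
Let $|\ud|\ge c_0>0$ in $\Om$ and $\qd-q^*\in H_0^\kappa(\Om)$, and let $\alpha$ be
$(\kappa,2)$-admissible. Then the VSC \eqref{vsc} holds with
$r(q)=\|u(q)-\ud\|_0$. For $\beta=\delta^{2-\alpha}$, so do the rates in
\eqref{rates} and Corollary~\ref{cor:lp}.
\end{theorem}

\begin{proof}
Integrate by parts once more in \eqref{id}. Since $a\in W^{1,\infty}(\Om)$,
Lemma~\ref{lem:div} gives
\[
(\qd-q,\psi)=(w,\,q\varphi-\nabla\cdot(a\nabla\varphi))
\le C\|w\|_0\|\varphi\|_2\le C\|w\|_0\|\psi\|_2 .
\]
This is \eqref{general} with $m=2$.
\end{proof}

Theorems~3.6 and~3.7 of \cite{CJZ} allow $\alpha<\kappa/(1+\kappa)$ for $\kappa\le1$
and $\alpha=1/2$ for $\kappa>1$. These exponents are smaller than
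$2\kappa/(2+\kappa)$, so they are all covered.

\section{Convergence rates for the parabolic inverse radiativity problem}
\label{sec:par}

In this section $u(q)$ is the solution of \eqref{par}, and $Q=\Om\times I$.

\subsection{Measurements of the gradient}

Let $\|\nabla\ud-\nabla z^\delta\|_{L^2(Q)}\le\delta$, and let $\qda$ be any minimizer
over $K$ of
\begin{equation}\label{tikp}
J(q)=\frac12\|\nabla u(q)-\nabla z^\delta\|_{L^2(Q)}^2+\frac\beta2\|q-q^*\|_0^2 .
\end{equation}
Again we start with stability.

\begin{lemma}\label{lem:stabp}
If $|\ud|\ge c_0>0$ in $Q$, then
\[
\|q-\qd\|_{-1}\le C\|\nabla u(q)-\nabla\ud\|_{L^2(Q)}\qquad\forall\,q\in K .
\]
\end{lemma}

\begin{proof}
The truncation $\max\{-c_0,\min\{\ud,c_0\}\}\in H^1(Q)$ takes only the values
$\pm c_0$, so its gradient vanishes. As $Q$ is connected, $\ud$ has a constant sign.
Fix $\chi\in C_c^\infty(I)$ with $\chi\ge0$ and $\int_I\chi\,dt=1$. Then
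\[
U=\int_I\chi(t)\,\ud(\cdot,t)\,dt
\]
belongs to $H^2(\Om)$ and satisfies $|U|\ge c_0$.

The difference $w=u(q)-\ud$ vanishes on $\p\Om\times I$ and solves
\[
\p_tw-\nabla\cdot(a\nabla w)+qw=(\qd-q)\ud .
\]
Given $\psi\in C_c^\infty(\Om)$, put $\varphi=\psi/U$ and test this equation with
$\chi(t)\varphi(x)$. Because $\qd-q$ does not depend on $t$, the right-hand side
gives $((\qd-q)U,\varphi)=(\qd-q,\psi)$. Integrating by parts on the left, we obtain
\begin{equation}\label{idp}
(\qd-q,\psi)=\int_I\Big[\chi\,(a\nabla w,\nabla\varphi)
+\big((\chi q-\chi')w,\varphi\big)\Big]dt .
\end{equation}
The integral is at most $C\|w\|_{L^2(I;H^1(\Om))}\|\varphi\|_1$. By Poincar\'e's
inequality and Lemma~\ref{lem:div}, this is at most
$C\|\nabla w\|_{L^2(Q)}\|\psi\|_1$.
\end{proof}

\begin{theorem}\label{thm:par}
Let $|\ud|\ge c_0>0$ in $Q$ and $\qd-q^*\in H_0^\kappa(\Om)$, and let $\alpha$ be
$(\kappa,1)$-admissible. Then the VSC \eqref{vsc} holds with
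$r(q)=\|\nabla u(q)-\nabla\ud\|_{L^2(Q)}$. For $\beta=\delta^{2-\alpha}$, so do the
rates in \eqref{rates} and Corollary~\ref{cor:lp}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:stabp} is \eqref{general} with $m=1$.
\end{proof}

\subsection{Measurements in $L^2$}

Finally, let $\|\ud-z^\delta\|_{L^2(Q)}\le\delta$, and replace the first term of
\eqref{tikp} by $\frac12\|u(q)-z^\delta\|_{L^2(Q)}^2$.

\begin{theorem}\label{thm:parl2}
Let $|\ud|\ge c_0>0$ in $Q$ and $\qd-q^*\in H_0^\kappa(\Om)$, and let $\alpha$ be
$(\kappa,2)$-admissible. Then the VSC \eqref{vsc} holds with
$r(q)=\|u(q)-\ud\|_{L^2(Q)}$. For $\beta=\delta^{2-\alpha}$, so do the rates in
\eqref{rates} and Corollary~\ref{cor:lp}.
\end{theorem}

\begin{proof}
Integrating by parts in space in \eqref{idp} and using Lemma~\ref{lem:div}, we get
\[
(\qd-q,\psi)=\int_I\big(w,\,(\chi q-\chi')\varphi
-\chi\,\nabla\cdot(a\nabla\varphi)\big)\,dt\le C\|w\|_{L^2(Q)}\|\psi\|_2 .
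\]
This is \eqref{general} with $m=2$.
\end{proof}

\begin{remark}
Theorems~\ref{thm:par} and~\ref{thm:parl2} give Theorems~4.2--4.5 of \cite{CJZ}
without the assumption $\p_t\ud\in L^2(I;L^3(\Om))$. In the arXiv version of that
paper, the parabolic thresholds for $\alpha$ are printed in mutually inconsistent
forms, and Theorem~4.5 refers to the exponent of Theorem~4.2 where that of
Theorem~4.4 is evidently meant. We read these statements with the values that
their proofs give, namely \eqref{old} for gradient data and half of \eqref{old} for
$L^2$ data.
\end{remark}

\section{Concluding remarks}\label{sec:end}

All four convergence results come from testing the difference of two state
equations with $\psi/U$, where $U$ is the exact state or a time average of it.
Beyond the solvability of the forward problems, the argument needs only the Sobolev
and Poincar\'e inequalities and the approximation property \eqref{split}.

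In the parabolic problem, the lower bound on $|\ud|$ served only to bound $|U|$
from below. The results therefore remain true when $\ud$ vanishes or changes sign,
provided that one weighted time average of $\ud$ stays away from zero in $\Om$.
Measurements in a proper subdomain of $\Om$, a question raised in \cite{CJZ}, are
not covered by this argument.

\end{document}
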